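# A short proof of the attractor theorems for renormalised inhomogeneous random graphs, with a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avena, Garlaschelli, Hazra and den Hollander state two limit theorems, in specific relative entropy, for the greedy renormalisation of an inhomogeneous random graph. For light tails the limit is an Erdős–Rényi graph. For heavy tails it is a graph with stable weights. We give a short proof for both regimes, based on one elementary inequality. The light-tailed theorem is proved as stated. The heavy-tailed theorem is false as printed, and we prove it in every case in which it is true: its conclusion holds if and only if the weights have some finite negative moment. Its annealed version holds without this condition. Neither version needs absolute continuity of the weights.

## 1. Setting and results

### The model

We follow [1], writing $g,h$ for its connection functions $g^{\neq},g^{=}$. Let $X_1,X_2,\dots$ be i.i.d. weights in $[0,\infty)$. Let $g(x,y)\ge0$ and $h(x)\ge0$ be measurable, with $g$ symmetric. Fix an integer $m\ge2$ and an exponent $\gamma\in(0,1]$. For $L\ge\ell$ put $k=m^\ell$ and $N=m^{L-\ell}$.

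Given the weights, form a graph on $\{1,\dots,m^L\}$ with independent edges and loops. Say that an edge or loop has *intensity* $a$ if it is absent with probability $e^{-a}$. The edge $ij$ has intensity $k^{-2/\gamma}g(X_i,X_j)$. The loop at $i$ has intensity $\frac12[k^{-2/\gamma}g(X_i,X_i)+k^{-1/\gamma}h(X_i)]$.

After $\ell$ renormalisation steps, the vertices have been merged into consecutive blocks $I=1,\dots,N$ of size $k$. Two blocks are joined if some edge joins them, and a block has a loop if it contains an edge or a loop. Intensities add, so the renormalised graph has conditionally independent edges and loops, with intensities

$$
\begin{aligned}
a_{IJ}&=k^{-2/\gamma}\sum_{i\in I,\,j\in J}g(X_i,X_j)\qquad(I\ne J),\\
a_{II}&=\tfrac12k^{-2/\gamma}\sum_{i,j\in I}g(X_i,X_j)+\tfrac12k^{-1/\gamma}\sum_{i\in I}h(X_i).
\end{aligned}
$$

We compare it with a target graph on the same $N$ vertices, with intensities $b_{IJ}>0$. The relative entropy of a single edge is

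$$
D(a,b)=(1-e^{-a})\log\frac{1-e^{-a}}{1-e^{-b}}+e^{-a}(b-a)\ \ge 0,
$$

with $0\log0=0$. The discrepancy used in [1] is

$$
\Delta=\binom N2^{-1}\sum_{I<J}D(a_{IJ},b_{IJ})+\frac1N\sum_I D(a_{II},b_{II}),
$$

where the first term is read as $0$ if $N=1$. Both main theorems of [1] have the conclusion

$$
\lim_{\ell\to\infty}\ \sup_{L\ge\ell}\ \mathbb E\,\Delta=0. \tag{1}
$$

The quantity $\Delta$ compares laws conditional on the weights. Since [1] also describes its heavy-tailed setting as "annealed", we treat that reading as well. Let $P^{\ne}$ and $P^{=}$ be the laws of the edge set and the loop set of the renormalised graph, with the weights averaged out. Let $Q^{\ne}$ and $Q^{=}$ be the corresponding laws for the target. With $H$ denoting relative entropy, put

$$
\Delta_{\rm ann}=\binom N2^{-1}H(P^{\ne}\mid Q^{\ne})+\frac1N H(P^{=}\mid Q^{=}).
$$

### The theorems

**Theorem 1 (light tails).** *Let $\gamma=1$. Suppose that $q=\mathbb E\,g(X_1,X_2)\in(0,\infty)$, that $q'=\mathbb E\,h(X_1)<\infty$, and that $n^{-2}\sum_{i\le n}g(X_i,X_i)\to0$ in probability. Then (1) holds for the Erdős–Rényi target with $b_{IJ}=q$ for $I\neq J$ and $b_{II}=\frac12(q+q')$.*

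For $\gamma\in(0,1)$, let $Z$ denote a standard positive $\gamma$-stable variable, so that $\mathbb E\,e^{-\lambda Z}=e^{-\lambda^\gamma}$.

**Theorem 2 (heavy tails).** *Let $0<\alpha<\beta$, $A,B>0$ and $C,K\ge0$. Suppose that $\mathbb P(X_1>x)\sim Ax^{-\alpha}$ as $x\to\infty$, and that*

$$
|g(x,y)-B(xy)^\beta|\le K,\qquad |h(x)-Cx^\beta|\le K\qquad(x,y\ge0).
$$

*Put $\gamma=\alpha/\beta$, $\sigma=(A\,\Gamma(1-\gamma))^{1/\gamma}$, $\delta=B\sigma^2$ and $\eta=C\sigma$. Let $Y_1,Y_2,\dots$ be i.i.d. copies of $Z$, and let the target have intensities*

$$
b_{IJ}=\delta Y_IY_J\quad(I\ne J),\qquad b_{II}=\tfrac12(\delta Y_I^2+\eta Y_I). \tag{2}
$$

*Consider the condition (with $0^{-r}=\infty$)*

$$
\mathbb E\,X_1^{-r}<\infty\quad\text{for some }r>0. \tag{NM}
$$

*(a) If (NM) holds, then (1) holds for a coupling of $X$ and $Y$ built from one sequence of i.i.d. uniform variables.*

*(b) If (NM) fails, then $\sup_{L\ge\ell}\mathbb E\,\Delta=\infty$ for every $\ell$ and every coupling, even one that depends on $\ell$ and $L$.*

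*(c) Whether or not (NM) holds, $\lim_{\ell\to\infty}\sup_{L\ge\ell}\Delta_{\rm ann}=0$.*

Condition (NM) is mild. It holds for Pareto weights, and whenever $X_1$ has a density that is bounded near $0$.

### Previous work and what is new

The invariant graph with stable weights is due to Garuccio, Lalli and Garlaschelli [4]. The attractor theorems are due to Avena, Garlaschelli, Hazra and den Hollander [1], and I know of no other proof of them. Theorem 1 is their Theorem 1.4. Their Theorem 1.6 asserts the conclusion of Theorem 2(a), assuming that $X_1$ is absolutely continuous instead of assuming (NM).

**That assertion is false as printed.** Take $g(x,y)=xy$ and $h(x)=x$. Let $V$ be uniform on $(0,1)$, and let $X_1$ equal $V^{-2}$ or $e^{-1/V}$ according to an independent fair coin. This law is absolutely continuous, and $\mathbb P(X_1>x)=\frac12x^{-1/2}$ for $x\ge1$. So all hypotheses of [1, Theorem 1.6] hold, with $\alpha=\frac12$ and $\beta=1$. But

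$$
\mathbb E\,X_1^{-r}\ge\tfrac12\int_0^1e^{r/v}\,dv=\infty\qquad\text{for every }r>0,
$$

and Theorem 2(b) applies. The gap lies in the proofs of [1, Lemmas 3.1 and 3.2], on the complement of the event called $E_{\ell,M}$ there. On that event the target intensity can be huge while the true intensity is not.

The heavy-tailed argument in [1] uses two entropy estimates, an intermediate graph, and two approximation lemmas, each split into three regions. It couples the block sums by means of the stable limit theorem and convergence of quantiles. The contributions of this note are as follows.

* **A simpler proof (Sections 2–4).** One inequality reduces both theorems to convergence in probability and a bound on $be^{-a}$. For heavy tails we couple the individual weights rather than the block sums. This gives a deterministic error bound, which supplies both ingredients. There is no perturbation estimate for entropy, no splitting into regions, and no appeal to a limit theorem for heavy-tailed sums or $U$-statistics.
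* **The exact range of validity (Sections 5–6).** Parts (a) and (b) decide every case of [1, Theorem 1.6]. Part (c) proves its annealed reading with no added hypothesis. These two sections are not needed for the proof of (1).

Coupling summands to stable variables through their quantiles is an idea of Simons and Stout [6]. The averaging over matchings in Section 3 is due to Hoeffding [5].

Besides textbook probability, we use three properties of $Z$:

* **(S1)** If $Z_1,\dots,Z_k$ are i.i.d. copies of $Z$, then $k^{-1/\gamma}\sum_iZ_i$ has the law of $Z$.
* **(S2)** $\mathbb E\,Z^{-p}=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}e^{-\lambda^\gamma}d\lambda<\infty$ for all $p>0$.
* **(S3)** $\mathbb P(Z>x)\sim x^{-\gamma}/\Gamma(1-\gamma)$ as $x\to\infty$.

The first two are immediate from the Laplace transform. The third is in [3, Section XIII.6].

## 2. One entropy inequality

For $a\ge0$ and $b>0$,

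$$
be^{-a}-\log2\ \le\ D(a,b)\ \le\ be^{-a}+\frac1b. \tag{3}
$$

Indeed, $D(a,b)$ equals $be^{-a}+(1-e^{-a})\log\frac1{1-e^{-b}}$ minus the entropy of a Bernoulli$(e^{-a})$ variable. That entropy lies in $[0,\log2]$, and $0\le\log\frac1{1-e^{-b}}\le\frac1{e^b-1}\le\frac1b$.

**Lemma.** *Let $a_k\ge0$ and $b_k>0$ be random variables. Suppose that the law of $b_k$ does not depend on $k$, that $\mathbb E\,b_k^{-1}<\infty$, and that*

*(i) $a_k-b_k\to0$ in probability;*

*(ii) $\limsup_k\|b_ke^{-a_k}\|_2<\infty$.*

*Then $\mathbb E\,D(a_k,b_k)\to0$.*

*Proof.* The function $D$ is continuous on $[0,\infty)\times(0,\infty)$ and vanishes on the diagonal. With probability as close to $1$ as we like, $b_k$ lies in a fixed compact subset of $(0,\infty)$. So (i) gives $D(a_k,b_k)\to0$ in probability. For large $k$, both terms in the upper bound of (3) are uniformly integrable: the first by (ii), and the second because it has a fixed integrable law. ∎

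In Sections 3 and 4, the data attached to different blocks are i.i.d. Hence

$$
\sup_{L\ge\ell}\mathbb E\,\Delta=\mathbb E\,D(a_{12},b_{12})+\mathbb E\,D(a_{11},b_{11}).
$$

It therefore suffices to apply the Lemma to one edge and one loop.

## 3. Proof of Theorem 1

Here $b_{12}$ and $b_{11}$ are positive constants, so only (i) needs proof.

Consider either the complete bipartite graph between blocks $1$ and $2$, or the complete graph on block $1$. Let $T$ be the average of $g(X_i,X_j)$ over its edges $ij$. Let $T_{\mathcal M}$ be the same average over a maximum matching $\mathcal M$. By symmetry, $T$ is the mean of $T_{\mathcal M}$ over all such $\mathcal M$. Each $T_{\mathcal M}$ is an average of $k$, respectively $\lfloor k/2\rfloor$, independent copies of $g(X_1,X_2)$. The triangle inequality and the ordinary $L^1$ law of large numbers give

$$
\mathbb E|T-q|\le\mathbb E|T_{\mathcal M}-q|\to0.
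$$

In the first case $a_{12}=T$. In the second,

$$
2a_{11}=\Big(1-\frac1k\Big)T+\frac1{k^2}\sum_{i\le k}g(X_i,X_i)+\frac1k\sum_{i\le k}h(X_i)\ \longrightarrow\ q+q'
$$

in probability. ∎

## 4. Proof of Theorem 2(a)

Put

$$
W_i=X_i^\beta/\sigma,\qquad S_I=k^{-1/\gamma}\sum_{i\in I}W_i,\qquad t=k^{1-1/\gamma}.
$$

Since $\gamma<1$, we have $t\le1$ and $t\to0$. Let $\hat a_{IJ}$ be given by (2) with $S$ in place of $Y$. Summing the hypotheses on $g$ and $h$ gives, for all $I$ and $J$,

$$
|a_{IJ}-\hat a_{IJ}|\le Kt. \tag{4}
$$

**The coupling.** Let $U_1,U_2,\dots$ be i.i.d. uniform on $(0,1)$. Obtain $X_i$ and $Z_i$ by evaluating the quantile functions of $X_1$ and $Z$ at the same point $U_i$. Set

$$
Y_I=k^{-1/\gamma}\sum_{i\in I}Z_i.
$$

By (S1), the $Y_I$ are i.i.d. copies of $Z$, so the law of $b_{IJ}$ does not depend on $k$. Since $b_{IJ}\ge\frac12\delta Y_IY_J$, (S2) shows that $1/b_{IJ}$ has all moments.

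By (S3) and the choice of $\sigma$, the tails of $W_1$ and $Z$ are both asymptotic to $x^{-\gamma}/\Gamma(1-\gamma)$. Their quantile functions are therefore both asymptotic to $(\Gamma(1-\gamma)(1-u))^{-1/\gamma}$ as $u\uparrow1$. They are also bounded on $(0,u_0]$ for each $u_0<1$. So for each $\varepsilon>0$ there is a constant $c_\varepsilon$ with $|W_i-Z_i|\le\varepsilon Z_i+c_\varepsilon$. Summing over a block gives

$$
|S_I-Y_I|\le\varepsilon Y_I+c_\varepsilon t. \tag{5}
$$

**Condition (i).** The law of $Y_I$ is fixed, $t\to0$, and $\varepsilon$ is arbitrary. So (5) gives $S_I-Y_I\to0$ in probability. The polynomials in (2) are uniformly continuous on bounded sets, so $\hat a_{IJ}-b_{IJ}\to0$ in probability. Now apply (4).

**Condition (ii).** This is the only place where (NM) is used. It gives $\mathbb E\,W_1^{-\rho}<\infty$ for $\rho=r/\beta$. Let $G_I=\prod_{i\in I}W_i^{1/k}$. The arithmetic–geometric mean inequality says that $S_I\ge tG_I$. Taking $\varepsilon=\frac12$ in (5), we get

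$$
Y_I\le2S_I+2c_{1/2}\,t\le R_IS_I,\qquad\text{where }R_I=2+2c_{1/2}/G_I.
$$

Thus $b_{IJ}\le R_IR_J\,\hat a_{IJ}$. This includes the case $I=J$, because $R_I\ge1$. By (4) and the bound $xe^{-x}\le1$,

$$
b_{IJ}e^{-a_{IJ}}\le e^KR_IR_J.
$$

For $k\ge4/\rho$, independence and Jensen's inequality give

$$
\mathbb E\,G_I^{-4}=\big(\mathbb E\,W_1^{-4/k}\big)^k\le\big(\mathbb E\,W_1^{-\rho}\big)^{4/\rho}.
$$

So $R_I$ is bounded in $L^4$, and $R_IR_J$ is bounded in $L^2$. The Lemma now gives (1). ∎

*Remark.* In this coupling $X$ is the same for all $\ell$ and $L$, while $Y$ depends on $\ell$. The coupling in [1, Lemma A.1] also depends on $\ell$, and this is unavoidable. If both sequences were fixed, then (1) with $L=\ell$ would force $a_{11}\to b_{11}$, and hence $k^{-1/\gamma}\sum_{i\le k}W_i\to Y_1$, in probability. Kolmogorov's zero–one law would then make $Y_1$ constant.

## 5. The negative moment is necessary: proof of Theorem 2(b)

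The idea is that a block of tiny weight $s$ often fails to connect to blocks of weight about $1/s$. In the target graph, such a missing edge is extremely unlikely.

Fix $\ell$, and suppose that $\sup_L\mathbb E\,\Delta<\infty$ for some choice of couplings. We deduce (NM). Keep the notation $W_i,S_I$. Estimate (4) does not involve the coupling. Together with the lower bound in (3), it gives a constant $\Lambda<\infty$ such that

$$
\mathbb E\bigg[\frac1{N(N-1)}\sum_{I\ne J}Y_IY_J\,e^{-\delta S_IS_J}\bigg]\le\Lambda\qquad(N=m,m^2,\dots). \tag{6}
$$

Since $S_I\le\max_{i\in I}W_i$, we have

$$
\mathbb P(S_1>x)\le k\,\mathbb P(W_1>x)=O(x^{-\gamma}),\qquad \mathbb P(S_1\le s)\ge\mathbb P(W_1\le s)^k. \tag{7}
$$

By (S3) and the first of these bounds, we can choose $\theta>0$ so small that

$$
\mathbb P(Z>\theta/s)-\mathbb P(S_1>1/s)\ge s^\gamma\qquad\text{for all sufficiently small }s>0.
$$

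Fix such an $s$, put $p=\mathbb P(S_1\le s)$, and suppose that $p>0$. Let $y=p/(2\,\mathbb E Z^{-1})$. Markov's inequality gives $\mathbb P(Z<y)\le p/2$. Define

$$
\mathcal I=\{I\le N:\ S_I\le s,\ Y_I\ge y\},\qquad \mathcal J=\{J\le N:\ S_J\le1/s,\ Y_J>\theta/s\}.
$$

Then

$$
\begin{aligned}
|\mathcal I|&\ge\#\{I:S_I\le s\}-\#\{I:Y_I<y\},\\
|\mathcal J|&\ge\#\{J:Y_J>\theta/s\}-\#\{J:S_J>1/s\}.
\end{aligned}
$$

Each of the four counts on the right is binomial, whatever the coupling. So, with probability tending to $1$ as $N\to\infty$, we have $|\mathcal I|\ge pN/4$ and $|\mathcal J|\ge s^\gamma N/2$.

There are at least $|\mathcal I||\mathcal J|-N$ pairs $(I,J)\in\mathcal I\times\mathcal J$ with $I\ne J$. Each contributes at least $y\theta e^{-\delta}/s$ to the sum in (6). Letting $N\to\infty$ gives

$$
\Lambda\ \ge\ \frac{p\,s^\gamma}8\cdot\frac{y\theta e^{-\delta}}s\ =\ \frac{\theta e^{-\delta}}{16\,\mathbb E Z^{-1}}\ p^2s^{\gamma-1}.
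$$

This bound also holds trivially if $p=0$. By the second bound in (7),

$$
\mathbb P(W_1\le s)=O\big(s^{(1-\gamma)/(2k)}\big)\qquad(s\downarrow0).
$$

Hence $\mathbb E\,W_1^{-\rho}<\infty$ for $0<\rho<(1-\gamma)/(2k)$, which gives (NM). ∎

## 6. The annealed statement: proof of Theorem 2(c)

Use the coupling of Section 4, for which condition (i) was proved without (NM). Choose $M$ with $\pi:=\mathbb P(Z\le M)\ge\frac12$. Replace each $Y_I$ that exceeds $M$ by an independent sample of $Z$ conditioned on $Z\le M$. The resulting weights $\tilde Y_I\le Y_I$ are i.i.d. with this conditioned law. Let $\tilde b_{IJ}\le b_{IJ}$ be the intensities that (2) assigns to them. Let $\tilde Q^{\ne}$ and $\tilde Q^{=}$ be the corresponding annealed laws.

All $N$ stable weights are at most $M$ with probability $\pi^N$. So, for either superscript, $Q\ge\pi^N\tilde Q$, and therefore

$$
H(P\mid Q)\le H(P\mid\tilde Q)+N\log(1/\pi).
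$$

Relative entropy is jointly convex in its two arguments [2, Theorem 2.7.2]. Hence $H(P\mid\tilde Q)$ is at most the expected relative entropy of the laws conditional on $(X,\tilde Y)$. Since $N/\binom N2\le2$ for $N\ge2$, we obtain

$$
\sup_{L\ge\ell}\Delta_{\rm ann}\le\mathbb E\,D(a_{12},\tilde b_{12})+\mathbb E\,D(a_{11},\tilde b_{11})+3\log(1/\pi). \tag{8}
$$

Consider either expectation and drop the indices. The law of $(b,\tilde b)$ does not depend on $k$, and $a-b\to0$ in probability. By continuity, $D(a,\tilde b)-D(b,\tilde b)\to0$ in probability. By (3), both terms are at most $\tilde b+1/\tilde b$. This variable has a fixed integrable law, because $\tilde b$ is bounded and

$$
\mathbb E\,\tilde b^{-2}\le\pi^{-2}\,\mathbb E\,b^{-2}\le4\,\mathbb E\,b^{-2}.
$$

Thus $\mathbb E\,D(a,\tilde b)\to\mathbb E\,D(b,\tilde b)$ as $\ell\to\infty$. Finally, $\tilde be^{-b}\le be^{-b}\le1$, so (3) and the Cauchy–Schwarz inequality give

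$$
\mathbb E\,D(b,\tilde b)\le\mathbb E\big[(1+1/\tilde b)\,\mathbf 1_{\{\tilde b\ne b\}}\big]\le\big(1+2\|1/b\|_2\big)\sqrt{2(1-\pi)}.
$$

In (8), let $\ell\to\infty$ and then $M\to\infty$, so that $\pi\to1$. ∎

## References

[1] L. Avena, D. Garlaschelli, R. S. Hazra and F. den Hollander, *Renormalisation of inhomogeneous random graphs*, arXiv:2607.12459 (2026).

[2] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[3] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[4] E. Garuccio, M. Lalli and D. Garlaschelli, *Multiscale network renormalization: scale-invariance without geometry*, Phys. Rev. Research **5** (2023), 043101.

[5] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. **58** (1963), 13–30.

[6] G. Simons and W. Stout, *A weak invariance principle with applications to domains of attraction*, Ann. Probab. **6** (1978), 294–315.
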